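# Self-adjointness of the graph Laplacian by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Laplacian of a locally finite graph is essentially self-adjoint on the finitely supported functions. The standard proofs use an abstract self-adjointness criterion and then exclude eigenfunctions by a maximum principle. We give a proof that uses neither step. Moving the values of an $\ell^2$ function towards $0$ by $\varepsilon$ makes it finitely supported, so we can sum by parts and let $\varepsilon\to0$. This gives Green's formula on the maximal domain, and with it self-adjointness and positivity. Summation by parts against a truncation also gives short proofs of Weber's theorems on the heat equation.

## 1. The theorem and its known proofs

Let $G=(V,E)$ be a countable, locally finite graph, with no bound on the degrees $m(x)$. Put
$$\Delta f(x)=\sum_{y\sim x}\big(f(x)-f(y)\big),\qquad \langle f,g\rangle=\sum_{x\in V}f(x)\overline{g(x)}.$$
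Orient each edge arbitrarily, and write $df(e)=f(x)-f(y)$ for $e=(x,y)$. Let $\Delta_c$ be the restriction of $\Delta$ to the finitely supported functions $C_c(V)$, and let $L$ be its restriction to
$$\mathcal D=\{f\in\ell^2(V):\Delta f\in\ell^2(V)\}.$$

**Theorem 1.** *For all $f,g\in\mathcal D$ we have $df,dg\in\ell^2(E)$ and*
$$\langle\Delta f,g\rangle=\sum_E df\,\overline{dg}.\tag{1}$$
*Consequently $\Delta_c$ is essentially self-adjoint, its unique self-adjoint extension is $L$, and $L\ge0$.*

### Previous work

Essential self-adjointness was proved independently by Wojciechowski [10, Theorem 1.3.1], Weber [9, Theorem 2.1] and Jorgensen [5].

- Weber uses von Neumann's criterion. He shows that $\Delta f=\pm if$ makes $|f|$ subharmonic, and then applies a strong maximum principle.
- Wojciechowski's proof is the simplest one I know of. It uses the criterion for semibounded operators [7, Theorem X.26], and excludes $\ell^2$ solutions of $\Delta f=-f$ by following a path along which $f$ increases.
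- Keller and Lenz [6, Theorem 6] extend this method to weighted graphs in which every infinite path has infinite measure. They also identify the form, so their result includes (1).
- Huang, Keller, Masamune and Wojciechowski [4] exclude solutions of the same equation using spatial cut-off functions, under hypotheses on an intrinsic metric.

See [8] for a survey, and [1, §5] for a recent account of the reduction to an eigenvalue equation.

### What is new

The contribution is the proof of Theorem 1, which I have not found in the literature. The statements in this paper are known.

The proof consists of one summation by parts and a passage to the limit in a series. It uses no self-adjointness criterion, eigenvalue equation, maximum principle, resolvent or closed form. It does not use connectedness either.

The truncation itself is classical, from Stampacchia's method and the theory of Dirichlet forms. In [2, §1.4] it approximates functions already known to have finite energy. The observation here is that it can be applied to any element of the adjoint domain, where it *proves* that the energy is finite.

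Section 2 contains the complete proof, and Section 3 compares it with the earlier ones. Section 4 proves the other principal results of [9], on the heat equation.

## 2. Proof of Theorem 1

We begin with the usual preliminaries. For any $f:V\to\mathbb C$ and any $\varphi\in C_c(V)$, grouping the terms of a finite sum by edges gives
$$\langle\Delta f,\varphi\rangle=\sum_E df\,\overline{d\varphi}=\langle f,\Delta\varphi\rangle.\tag{2}$$
Thus, for $f,h\in\ell^2(V)$, the identity $\langle f,\Delta\varphi\rangle=\langle h,\varphi\rangle$ holds for all $\varphi\in C_c(V)$ exactly when $h=\Delta f$. In other words, $\Delta_c^*=L$.

**Proof of (1).** Since $\mathcal D$ is closed under conjugation, we may assume that $f$ and $g$ are real. For $\varepsilon>0$ let
$$g_\varepsilon=\operatorname{sgn}(g)\,(|g|-\varepsilon)_+ .$$
Because $g\in\ell^2$, the function $g_\varepsilon$ has finite support and tends to $g$ in $\ell^2$ as $\varepsilon\to0$. By (2),
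$$\sum_E df\,dg_\varepsilon=\langle\Delta f,g_\varepsilon\rangle\longrightarrow\langle\Delta f,g\rangle.\tag{3}$$
The map $s\mapsto\operatorname{sgn}(s)(|s|-\varepsilon)_+$ is nondecreasing and $1$-Lipschitz. So on each edge $dg_\varepsilon$ lies between $0$ and $dg$, and it tends to $dg$.

For $g=f$ the terms of the sum in (3) are therefore nonnegative, and Fatou's lemma gives $\sum_E(df)^2\le\langle\Delta f,f\rangle<\infty$. Likewise $dg\in\ell^2(E)$. For general $f$ and $g$ the terms are then dominated by the summable function $|df\,dg|$, so the sum tends to $\sum_E df\,dg$. This proves (1).

**Conclusion.** By (1), $L$ is symmetric and nonnegative. Since $\Delta_c\subset L$,
$$L\subset L^*\subset\Delta_c^*=L.$$
Hence $L$ is self-adjoint, and $\overline{\Delta_c}=\Delta_c^{**}=L^*=L$. ∎

## 3. Comparison and remarks

The proofs in [9] and [10] also start from (2) and $\Delta_c^*=L$. The table shows what each proof needs after that.

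| | Weber | Wojciechowski | This paper |
|---|---|---|---|
| Abstract criterion | von Neumann's | semibounded version | none |
| Auxiliary equation | $\Delta f=\pm if$ | $\Delta f=-f$ | none |
| Argument on the graph | subharmonicity and strong maximum principle | increasing path | limit in (2) |
| Formula (1) on $\mathcal D$ | needs a further closure argument | needs a further closure argument | obtained directly |

Wojciechowski's argument on the graph is very short, but it proves only that $L+1$ is injective. The cited criterion does the rest. Written out, that part extends positivity to $\overline{\Delta_c}$, shows that $\overline{\Delta_c}+1$ has closed range, shows that this range is dense, and compares the resulting surjection with the injective map $L+1$.

None of these steps occurs in Section 2. Beyond the definition of the adjoint, it uses only the identity $\overline T=T^{**}$ for a densely defined symmetric operator $T$ [7, Theorem VIII.1]. Even this is unnecessary if, as in [10], essential self-adjointness is defined as having a unique self-adjoint extension. Any such extension $A$ satisfies $A=A^*\subset\Delta_c^*=L$, and then $L=L^*\subset A^*=A$.

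**Remark 1 (if a criterion is granted).** Von Neumann's criterion says that $\Delta_c$ is essentially self-adjoint if neither $i$ nor $-i$ is an eigenvalue of $\Delta_c^*$. A reader who takes this for granted needs only one line. Scale an $\ell^2$ eigenfunction with eigenvalue $\lambda$ so that $f(x)=1=\max|f|$ at some vertex $x$. Then
$$|m(x)-\lambda|=\Big|\sum_{y\sim x}f(y)\Big|\le m(x),$$
which is false for $\lambda=\pm i$. This is Gershgorin's disc argument, and it is a pruning of Weber's proof rather than a new method. It needs no positivity and no iteration along paths.

**Remark 2 (weights).** Let $b(x,y)\ge0$ be symmetric with $\sum_yb(x,y)<\infty$ for each $x$, and let $\mu$ be a vertex measure with $\inf\mu>0$. Put
$$\Delta f(x)=\frac1{\mu(x)}\sum_yb(x,y)\big(f(x)-f(y)\big).$$
Then $\Delta C_c(V)\subset\ell^2(V,\mu)$, and functions in $\ell^2(V,\mu)$ still have finitely supported truncations. The weighted form of (2) holds for bounded $f$ by absolute convergence. So the proof in Section 2 applies unchanged, even without local finiteness.

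## 4. The heat equation

Functions of $(t,x)$ below are real-valued, continuous in $t$, and differentiable in the interior of the time interval. A *solution* is such a function with $(\partial_t+\Delta)u=0$.

We need only the following standard comparison principle. It too follows by putting a truncation into (2).

**Lemma 2.** *Let $F\subset V$ be finite and $w:[0,\tau]\times V\to\mathbb R$. Suppose that $w\le0$ at $t=0$, that $w\le0$ outside $F$ at all times, and that $(\partial_t+\Delta)w\le0$ on $(0,\tau)\times F$. Then $w\le0$ everywhere.*

*Proof.* The function $w_+$ is supported in $F$ and vanishes at $t=0$. On each edge $dw\,d(w_+)\ge0$. Hence (2) gives
$$\frac{d}{dt}\,\frac12\sum_F w_+^2=\langle\partial_tw,w_+\rangle\le-\langle\Delta w,w_+\rangle=-\sum_E dw\,d(w_+)\le0.$$
So $w_+=0$. ∎

### Uniqueness of bounded solutions

**Theorem 3** ([9, §4.4]). *Let $G$ be connected, and let $\rho$ be the graph distance from a fixed vertex. Suppose that $\Delta\rho\ge-C$ for some $C\ge0$. Then every bounded solution $u$ on $[0,T)\times V$ satisfies*
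$$|u|\le M:=\sup_V|u(0,\cdot)|.$$
*In particular, bounded solutions are determined by their initial values.*

*Proof.* For $\varepsilon>0$ put $w=\pm u-M-\varepsilon(\rho+Ct)$. Then
$$(\partial_t+\Delta)w=-\varepsilon(C+\Delta\rho)\le0.$$
Also $w\le0$ at $t=0$ and outside the finite ball $\{\rho\le\varepsilon^{-1}\sup|u|\}$. Lemma 2, applied for each $\tau<T$, gives $w\le0$. Now let $\varepsilon\to0$. For uniqueness, apply the bound to the difference of two solutions. ∎

The barrier $\rho+Ct$ is Weber's. More general criteria of this kind, which go back to Khas'minskii, are given by Huang [3].

### The heat kernel

For finite $U\subset V$, let $\Delta_U$ be the compression of $\Delta$ to $\ell^2(U)$. Define
$$p_U(t,x,y)=e^{-t\Delta_U}\delta_y(x),\qquad p(t,x,y)=e^{-tL}\delta_y(x),$$
with $p_U=0$ if $x\notin U$ or $y\notin U$. Weber's Dirichlet kernels are the $p_U$ for which $U$ is the interior of a finite set.

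In [9] and [10], following Dodziuk's construction on manifolds, one first forms $\lim p_U$, then proves its regularity, and finally identifies it with $p$. It is shorter to estimate $p-p_U$ directly.

**Theorem 4** ([9, §4.3], [10]). *For every increasing sequence of finite sets $U_k$ with union $V$, we have $p_{U_k}\uparrow p$. The kernel $p$ is symmetric and nonnegative, and $\sum_yp(t,x,y)\le1$. For every bounded $u_0:V\to\mathbb R$, the function*
$$u(t,x)=\sum_yp(t,x,y)u_0(y)$$
*is a bounded solution on $[0,\infty)\times V$ with initial value $u_0$.*

*Proof.* Each $p_U(\cdot,\cdot,y)$ satisfies the heat equation on $U$. Let $U\subset U'$ be finite. Apply Lemma 2 with $F=U$ successively to $-p_U$, to $p_U-p_{U'}$ and to $\sum_yp_U-1$. This gives
$$0\le p_U\le p_{U'},\qquad\sum_yp_U(t,x,y)\le1.\tag{4}$$

Fix $y$ and $\tau$. The kernel $p$ is real, because $L$ commutes with conjugation. By the spectral theorem, $p(\cdot,\cdot,y)$ is a solution and $t\mapsto p(t,\cdot,y)$ is continuous in $\ell^2$. The image of $[0,\tau]$ under this map is compact in $\ell^2$, so its elements vanish uniformly at infinity:
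$$\eta_k:=\sup\{|p(t,z,y)|:0\le t\le\tau,\ z\notin U_k\}\longrightarrow0,$$
where $\sup\emptyset=0$. Once $y\in U_k$, Lemma 2 applies to $\pm(p-p_{U_k})-\eta_k$ with $F=U_k$, and gives
$$|p(t,x,y)-p_{U_k}(t,x,y)|\le\eta_k\qquad(0\le t\le\tau,\ x\in V).$$
So $p_{U_k}\uparrow p$, and $p$ inherits symmetry and the bounds in (4).

Finally, integrating the heat equation gives
$$p(t,x,y)=\delta_y(x)-\int_0^t\Delta_xp(s,x,y)\,ds.$$
Multiply by $u_0(y)$ and sum over $y$. Since $\sum_y|\Delta_xp(s,x,y)|\le2m(x)$, Fubini's theorem yields
$$u(t,x)=u_0(x)-\int_0^t\Delta u(s,x)\,ds.$$
As $|u|\le\sup|u_0|$, the integrand is bounded in $s$, so every $u(\cdot,x)$ is continuous. The integrand is then continuous too. Hence $u(\cdot,x)$ is $C^1$ and $\partial_tu=-\Delta u$. ∎

Under the hypothesis of Theorem 3, the bounded solutions $1$ and $\sum_yp(t,x,y)$ have the same initial value and therefore coincide. Thus such a graph is stochastically complete.

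## References

1. D. Bianchi, M. Keller, A. G. Setti, R. K. Wojciechowski, *On the accretivity and m-accretivity of Laplacians and porous medium-type operators on graphs*, arXiv:2607.09625.
2. M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 1994.
3. X. Huang, *Stochastic incompleteness for graphs and weak Omori–Yau maximum principle*, arXiv:1009.2579.
4. X. Huang, M. Keller, J. Masamune, R. K. Wojciechowski, *A note on self-adjoint extensions of the Laplacian on weighted graphs*, arXiv:1208.6358.
5. P. E. T. Jorgensen, *Essential self-adjointness of the graph-Laplacian*, J. Math. Phys. 49 (2008), 073510.
6. M. Keller, D. Lenz, *Dirichlet forms and stochastic completeness of graphs and subgraphs*, arXiv:0904.2985.
7. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and II, Academic Press, 1972 and 1975.
8. M. Schmidt, *On the existence and uniqueness of self-adjoint realizations of discrete (magnetic) Schrödinger operators*, arXiv:1805.08446.
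9. A. Weber, *Analysis of the physical Laplacian and the heat flow on a locally finite graph*, arXiv:0801.0812.
10. R. K. Wojciechowski, *Stochastic completeness of graphs*, Ph.D. thesis, arXiv:0712.1570.
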